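# Simplified vine copulas are universal predictors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vine copulas are almost always used under the simplifying assumption that conditional copulas do not vary with the conditioning variables. The assumption is rarely true, and simplified vines are known to be nowhere dense in total variation. We show that it nevertheless places no limit on forecast accuracy. For every stationary multivariate time series, every stationary vine structure, and every Markov order $p\ge1$, simplified models approach the best logarithmic score of any order-$p$ forecast. Their stationary laws can be made to converge weakly to the truth at the same time. Vine regression is universal as well. For joint distributions, simplifying a truncated vine in dimension $n$ costs only $O(\log n)$ in Kullback–Leibler divergence. This order is sharp, whereas the target of step-wise estimation can lose order $n$. Finally, joint pseudo-maximum likelihood over simplified models consistently estimates the transition density of polynomially mixing series, whether or not the assumption holds.

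## 1 Introduction

Vine copulas assemble a multivariate distribution from bivariate conditional copulas (Joe, 1996; Bedford and Cooke, 2002; Aas et al., 2009). In practice one makes the *simplifying assumption* that none of these copulas changes with the values of the conditioning variables. It underlies vine models for regression (Kraus and Czado, 2017) and for time series (Smith, 2015; Beare and Seo, 2015). Nagler, Krüger and Min (2022) characterized the structures suited to stationary multivariate series, the S-vines, and developed estimation and prediction for them. Since a simplified model is unlikely to be correct, their theory describes convergence to pseudo-true values. It leaves open how far the resulting forecasts must be from the true ones.

How much the assumption costs has been debated since Hobæk Haff et al. (2010); see Nagler (2025) for a review. The known answers are mostly negative. Few classical models satisfy it (Stöber et al., 2013). Step-wise estimators converge to the *partial vine copula*, which need not be the best simplified approximation (Spanhel and Kurz, 2019). The closest earlier work is Mroz et al. (2021). They show that simplified copulas are dense in the uniform metric, but that in dimension three they are nowhere dense in total variation, in Kullback–Leibler divergence, and for weak convergence of conditional distributions. This suggests an irreducible error in every statistically meaningful sense.

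We show that there is no such error in prediction (Section 3). Simplified S-vines approximate the transition law of every stationary process in Kullback–Leibler divergence (Theorem 1). Neither the vine structure nor the Markov order has to be changed, and the margins are the true ones. Simplified vine regression likewise approximates every conditional distribution (Theorem 2).

Section 4 determines the cost for joint distributions. It is logarithmic in the dimension, so it vanishes per variable (Theorem 3), and this order cannot be improved (Theorem 4). Section 5 shows that joint maximum likelihood attains the optimal forecast (Theorem 5). Section 6 discusses limitations. The positive results all rest on one embedding theorem, stated in Appendix A. Proofs are collected in Appendix B.

## 2 Vine copula models

We work on the copula scale. The true law $P$ of $U=(U_v)_{v\in V}$ has uniform margins, $P_R$ is the law of $U_R$, and $\mathrm E$ is expectation under $P$. We write $\mathrm{KL}$ for Kullback–Leibler divergence and $\|\cdot\|$ for the total variation ($L^1$) norm.

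### 2.1 Simplified vines

Fix a regular vine on a set $V$ with $n$ elements. An edge $e=(a,b\mid D)$ has complete union $S=S_e=\{a,b\}\cup D$. The symbols $a,b,D,S$ always refer to the edge under discussion. Let $\mathcal S$ consist of the empty set, the singletons, and the sets $S_e$.

We use three standard facts. The sets $S\setminus a$, $S\setminus b$ and $D$ belong to $\mathcal S$. If $D\neq\emptyset$, then $S\setminus b$ is the complete union of an edge having $a$ in its conditioned set, and symmetrically for $S\setminus a$. Every other edge inside $S$ lies inside $S\setminus a$ or $S\setminus b$. Induction on $|R|$ then gives, for $R\in\mathcal S$ and positive numbers $x_S$ with $x_\emptyset=1$,

$$\prod_{e:\,S_e\subseteq R}\frac{x_S\,x_D}{x_{S\setminus a}\,x_{S\setminus b}}=\frac{x_R}{\prod_{v\in R}x_v}.\tag{1}$$

A *simplified vine copula* $Q$ assigns one bivariate copula density $c_e$ to each edge. Its density is $q(u)=\prod_e c_e(u_{a|D},u_{b|D})$, where $u_{a|\emptyset}=u_a$ and

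$$u_{a|S\setminus a}=\int_0^{u_{a|D}}c_e(s,u_{b|D})\,ds,\qquad u_{b|S\setminus b}=\int_0^{u_{b|D}}c_e(u_{a|D},s)\,ds.$$

For $R\in\mathcal S$, the marginal density $q_R$ is the product over the edges inside $R$. Under $Q$, the variable $u_{a|D}$ is the conditional distribution function of $U_a$ given $U_D$, and $c_e$ is the conditional copula density of $(U_a,U_b)$ given $U_D$.

Our pair-copulas can be taken to be Bernstein copulas (Sancetta and Satchell, 2004). Let $\mathcal B_k$ be the set of densities

$$c(u,v)=\sum_{i,j=1}^k\theta_{ij}\,b_i(u)b_j(v),\qquad b_i(u)=\binom{k-1}{i-1}u^{i-1}(1-u)^{k-i},$$

for which $\theta/k$ is doubly stochastic and all $\theta_{ij}\ge1/k$.

### 2.2 Truncation

**Definition 1.** A *truncation of level* $m\ge2$ is a family $\mathcal D\subseteq\mathcal S$ of sets of size at most $m-1$ that contains all singletons and is closed under taking subsets within $\mathcal S$. An edge is *active* if $D\in\mathcal D$. A law is *$\mathcal D$-truncated* if $U_a$ and $U_b$ are conditionally independent given $U_D$ for every inactive edge.

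For simplified vines this means $c_e\equiv1$ on inactive edges. There are at most $mn$ active edges. The usual truncation after tree $m$ is $\mathcal D=\{R\in\mathcal S:|R|\le m-1\}$.

### 2.3 Stationary vines

Now let $V=\{1,\dots,T\}\times\{1,\dots,d\}$, and call $\{t\}\times\{1,\dots,d\}$ a *slice*. Fix any S-vine. Theorems 1–3 of Nagler et al. (2022) give the following properties.

- Every union of consecutive slices belongs to $\mathcal S$. The first tree consists of a tree on each slice and one edge between adjacent slices.
- If $a$ and $b$ have times $t\le t'$, then $S_e$ involves only the times $t,\dots,t'$ and contains all slices strictly between them.
- Pair-copulas that are invariant under time shifts define a stationary process. It is Markov of order $p$ if $c_e\equiv1$ whenever $t'-t>p$.

Let $\mathcal M_p$ be this class of simplified stationary Markov models. We assume $p\ge1$ and $pd\ge2$, since there is nothing to simplify when $p=d=1$.

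The Markov restriction is a truncation of level $m=(p+1)d-1$. Indeed, let $\mathcal D$ consist of the sets in $\mathcal S$ that do not contain $p$ consecutive slices. An edge is then active exactly when $t'-t\le p$.

## 3 Prediction

### 3.1 Time series

Let $(U_t)_{t\in\mathbb Z}$ be a stationary process in $[0,1]^d$ with uniform margins. Let $W$ be a window of $p+1$ consecutive slices, and $W^-$ its first $p$ slices. The expected logarithmic score of $Q\in\mathcal M_p$ is

$$\ell(Q)=\mathrm E\log q(U_t\mid U_{t-1},\dots,U_{t-p}).$$

No forecast density based on $p$ lags can score more than

$$I_p=\mathrm{KL}(P_W\,\|\,P_{W^-}\otimes\mathrm{Leb})\in[0,\infty].$$

If $I_p$ is finite, then $I_p-\ell(Q)$ is the expected divergence between the true forecast distribution given $p$ lags and that of the model.

**Theorem 1.** *For every stationary process, every S-vine, and every order $p$, there are models $Q_1,Q_2,\ldots\in\mathcal M_p$ with Bernstein pair-copulas such that*

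*(i) $\ell(Q_j)\to I_p$;*

*(ii) all finite-dimensional distributions of $Q_j$ converge weakly to those of $P$.*

No density, ergodicity or mixing is assumed. Part (i) says that forecasts from the model are asymptotically right, and part (ii) says the same for unconditional simulation. If $\sup_pI_p<\infty$, letting $p$ grow makes $\lim_T T^{-1}\mathrm{KL}(P_{1:T}\|Q_{1:T})=\sup_{p'}I_{p'}-\ell(Q)$ arbitrarily small. So simplified S-vines are dense in relative entropy rate.

At least one lag is needed. For $p=0$ and $d=3$, part (i) fails by the result of Mroz et al. (2021).

### 3.2 Regression

**Theorem 2.** *Let $n\ge3$, and let $y$ belong to the conditioned set of the last edge of a regular vine. Then, for every $P$,*

$$\sup_Q\mathrm E\log q(U_y\mid U_{V\setminus y})=\mathrm{KL}(P\,\|\,P_{V\setminus y}\otimes\mathrm{Leb}),$$

*where the supremum is over simplified vine copulas on this vine with Bernstein pair-copulas.*

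The right-hand side is the mutual information between response and covariates, that is, the score of the true conditional distribution. The structural condition is the one imposed in D-vine regression.

### 3.3 The idea of the construction

Take $d=1$ and $p=2$, and round the variables to $M$ cells. The conditional copula of $(U_1,U_3)$ given $U_2$ varies with the cell of $U_2$, but the model offers only one copula for it.

On most of the unit square, we let the first-tree density be $\delta$ times the true one, with $\delta$ small. The remaining mass goes to a thin set that the true process rarely visits. For true data, the arguments $u_{1|2}$ and $u_{3|2}$ then fall into very short intervals. A little mass near the boundary moves these intervals to positions that reveal the cell of $U_2$. The second-tree copula can therefore reserve a separate block for each cell. On that block it equals $1/\delta$ times the appropriate conditional copula density.

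The transition density has one factor from each tree, so $\delta$ cancels. The joint density has $T-1$ factors from the first tree and $T-2$ from the second, so a single $\delta$ remains, however large $T$ is.

Coding several variables into one argument is familiar from Kolmogorov's (1957) superposition theorem. The difficulty here is that every function involved must be a copula density, and the coding must not accumulate a loss of likelihood.

## 4 The cost of the simplifying assumption

### 4.1 Upper bound

Let $P_S^M$ be the checkerboard approximation of $P_S$, obtained by averaging over cubes of side $1/M$. We need a polynomial approximation rate.

**(A)** There are $L<\infty$ and $s\in(0,1]$ such that $\mathrm{KL}(P_S\|P_S^M)\le LM^{-s}$ for all $M$ and all active edges.

This holds if the densities $f_S$ are uniformly Hölder continuous. It also holds if $f_S+|\nabla f_S|$ is bounded by a fixed multiple of a negative power of the distance to the boundary, so unbounded densities are allowed. Both claims are checked in Appendix B.4.

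**Theorem 3.** *Take any regular vine on $n$ variables and any truncation $\mathcal D$ of level $m$. Let $P$ be a $\mathcal D$-truncated copula with a density, not necessarily simplified, that satisfies (A). Then there is a $\mathcal D$-truncated simplified vine copula $Q$ on the same vine with*

$$\mathrm{KL}(P\|Q)\le C\log n,$$

*where $C$ depends only on $m$, $L$ and $s$. For a stationary Markov process of order $p$ on an S-vine, one can take $Q\in\mathcal M_p$.*

Every one of order $n$ conditional copulas may violate the assumption, and the total loss is still logarithmic.

### 4.2 Lower bound

**(B)** The process is stationary and Markov of order $p$. The density of $P_W$ is positive and continuously differentiable on the closed cube. For the edge $(a,b\mid D)$ with complete union $W$, the conditional copula of $(U_a,U_b)$ given $U_D=x$ is not constant in $x$.

**Theorem 4.** *Under (B), there are $c,C>0$ such that, for all large $T$,*

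$$c\log T\le\inf_{Q\in\mathcal M_p}\mathrm{KL}(P_{1:T}\|Q_{1:T})\le C\log T.$$

*The lower bound allows arbitrary pair-copula densities and does not require them to be invariant in time.*

Over $T$ observations, the simplifying assumption thus costs the same order of log-likelihood as the BIC penalty for finitely many parameters. For $d=1$ the model is a truncated D-vine, so the order in Theorem 3 is sharp.

### 4.3 Fixed models and the partial vine copula

The approximating models must become extreme, in the following sense.

**Proposition 1.** *Assume (B). There is $\Delta>0$ with the following properties.*

*(i) Every simplified model on the S-vine, of any order, has $\|P_W-Q_W\|\ge\Delta$.*

*(ii) Every $Q\in\mathcal M_p$ has $\varepsilon=I_p-\ell(Q)>0$ and $\mathrm{KL}(P_{1:T}\|Q_{1:T})\ge(T-p)\varepsilon$.*

*(iii) Start the chain $Q$ from the true law of $p$ slices. For the next $\Delta^2/(8\varepsilon)$ steps, the law of its latest window stays at distance at least $\Delta/2$ from $Q_W$.*

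By (i), weak convergence in Theorem 1 cannot be strengthened to total variation. By (iii), a good forecaster necessarily mixes slowly in that norm: the true process is a rare but long-lived regime of the model.

The partial vine copula of order $p$ is built tree by tree. Each edge receives the copula of its two arguments under $P$ (Spanhel and Kurz, 2019). It does not depend on $T$, so by (ii) it loses order $T$. Under (B) it is therefore never optimal, and its divergence exceeds the optimum by a factor of order at least $T/\log T$. It can even miss all the dependence.

**Example 1.** Let $U_t=U_{t-1}+U_{t-2}+\xi_t \bmod 1$, where the $\xi_t$ are iid with a smooth, positive, non-uniform density $g$ on the circle. The conditional copula density of $(U_1,U_3)$ given $U_2=x$ is $g(v-u-x)$, so (B) holds.

For $h\ge1$, the variable $U_{t+h}$ equals $F_hU_{t+1}+F_{h-1}U_t$ plus independent noise modulo one, where $F_h\neq0$ is a Fibonacci number. Since $U_{t+1}$ is uniform and independent of $U_t$, all pairs of variables are independent. By induction over the trees, the partial vine copula of any order is the independence copula. Its loss per step is $\int g\log g$, which can be arbitrarily large. The infimal loss over $\mathcal M_2$ is zero.

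## 5 Parameter estimation

Let $(X_t)$ be stationary with continuous margins $F_1,\dots,F_d$, and put $U_{t,j}=F_j(X_{t,j})$. Let $\widehat U_{t,j}$ be the rank of $X_{t,j}$ among $X_{1,j},\dots,X_{T,j}$, divided by $T+1$. Let $\widehat Q$ maximize

$$\sum_{t=p+1}^T\log q(\widehat U_t\mid\widehat U_{t-1},\dots,\widehat U_{t-p})$$

jointly over all models in $\mathcal M_p$ with pair-copulas in $\mathcal B_k$.

**Theorem 5.** *Suppose that the $\beta$-mixing coefficients satisfy $\beta(t)=O(t^{-\alpha})$ for some $\alpha>0$. If $k=k_T\to\infty$ and $\log k_T=o(\log T)$, then $\ell(\widehat Q)\to I_p$ in probability.*

When $I_p<\infty$, the fitted transition density on the copula scale is thus consistent in Kullback–Leibler divergence. The simplifying assumption is not needed, and the vine structure is arbitrary. Example 1 satisfies the mixing condition. Under misspecification, the choice between joint and step-wise estimation therefore decides consistency, and not only efficiency.

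## 6 Discussion

The simplifying assumption restricts which joint laws a vine can represent in fixed dimension. It does not restrict the forecasts or regressions a vine can approximate, and it costs only a logarithmic amount for truncated vines in high dimension. The loss that persists with flexible pair-copulas comes from fitting the trees one at a time.

The results have limits. The pair-copulas we construct are sharply peaked, and they cannot be interpreted as measures of dependence. Theorem 5 gives no rate and does not address how to compute the joint maximizer. We prove nothing about the usual parametric families, and whether one of them becomes universal as $p\to\infty$ is open. The lower bound in Theorem 4 keeps the structure and the order fixed, and we have not determined the sharp constant.

## Appendix A. A general embedding theorem

Fix a vine, a truncation $\mathcal D$ of level $m$, a law $P$ with uniform margins, and an integer $M\ge4$. Put

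$$\eta=M^{-m-2},\qquad\delta=\eta^2,\qquad J_i=\big((i-1)/M,\,i/M\big).$$

Let $Z_v$ be the index of the cell $J_i$ containing $U_v$, and $\pi_R$ the probability mass function of $Z_R$. For each first-tree edge $e$, fix a permutation $\sigma_e$ of $\{1,\dots,M\}$ that fixes $1$ and $M$.

A configuration $z\in\{1,\dots,M\}^R$ is *admissible* if

- no coordinate equals $1$ or $M$;
- $\pi_R(z)\ge\eta$;
- $z_b\ne\sigma_e(z_a)$ for every first-tree edge $e=(a,b)$ inside $R$.

Restrictions of admissible configurations are admissible.

Set $w_\emptyset=1$. For nonempty $R\in\mathcal S$, define

$$w_R=(1-1/M)^{|R|-1}\,\delta^{\varphi(R)},\qquad\varphi(R)=\begin{cases}|R|-1,&R\in\mathcal D,\\ m-1,&R\notin\mathcal D.\end{cases}$$

For nonempty $R\subset R'$ in $\mathcal S$ with $|R'|=|R|+1$, this gives

$$w_{R'}/w_R\le1-1/M,\qquad\text{and}\qquad w_{R'}/w_R\le\delta\ \text{ if }R\in\mathcal D.\tag{2}$$

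Finally, let

$$\lambda_e=\frac{w_Sw_D}{w_{S\setminus a}w_{S\setminus b}},\qquad\rho_e=\frac{\pi_S\pi_D}{\pi_{S\setminus a}\pi_{S\setminus b}}.$$

Inactive edges have $\lambda_e=1$. For every edge,

$$(1-1/M)\,\delta^{m-1}\le\lambda_e\le\delta^{-(m-1)},\qquad\pi_S\le\rho_e\le1/\pi_S\ \text{ where }\pi_S>0.\tag{3}$$

A *step density* is a copula density that is constant on the cells of a finite rectangular grid. We take the right-continuous version.

**Theorem A.1.** *There is a $\mathcal D$-truncated simplified vine copula with step densities $c_e\ge\delta^m$ such that:*

*(i) If $e$ is active and $u_S$ lies in the open cube of an admissible $z$, then $(u_{a|D},u_{b|D})$ lies off the grid lines of $c_e$, and*

$$c_e(u_{a|D},u_{b|D})=\lambda_e\,\rho_e(z).$$

*(ii) Each first-tree copula gives mass at least $1-1/M$ to $\bigcup_iJ_i\times J_{\sigma_e(i)}$.*

*For the Markov truncation of an S-vine, the model belongs to $\mathcal M_p$ if $P$ is stationary and the $\sigma_e$ are invariant in time.*

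By (1), on admissible cubes $q_S$ is exactly $w_S$ times the checkerboard density of $P_S$. The next lemma controls the other cubes. Let

$$\chi=\max_eP\{Z_b=\sigma_e(Z_a),\ 1<Z_a<M\},$$

where the maximum is over first-tree edges.

**Lemma A.2.** *For every active edge of this model,*

$$\mathrm E\log c_e(U_{a|D},U_{b|D})\ge\log\lambda_e+\mathrm E\log\rho_e(Z_S)-C_m(\chi+1/M)\log M,\tag{4}$$

*where $C_m$ depends only on $m$. For every sufficiently large $k$, there is also a model with pair-copulas in $\mathcal B_k$ that satisfies (4), and (ii) with $1-2/M$. The permutations can be chosen so that $\chi\le1/(M-2)$. Both constructions preserve invariance in time.*

## Appendix B. Proofs

### B.1 Proof of Theorem A.1

We construct the active pair-copulas tree by tree and maintain the following property for each active edge. We also maintain the version with $a$ and $b$ interchanged.

> **(∗)** If $S\setminus b\in\mathcal D$, there are pairwise disjoint open intervals $O_{b|S\setminus b}(z)\subseteq(\eta,1-\eta)$, indexed by the admissible $z$ on $S$. They have lengths $w_S\pi_S(z)/\{w_{S\setminus b}\,\pi_{S\setminus b}(z_{S\setminus b})\}$, and $u_{b|S\setminus b}\in O_{b|S\setminus b}(z)$ whenever $u_S$ lies in the cube of $z$.

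**Prescribed values.** Let $e$ be active. If $D=\emptyset$, put $O_{a|\emptyset}(i)=O_{b|\emptyset}(i)=J_i$ for $1<i<M$. If $D\neq\emptyset$, the edges with complete unions $S\setminus b$ and $S\setminus a$ are active. Since $D\in\mathcal D$, property (∗) for these edges supplies intervals $O_{a|D}$ and $O_{b|D}$. In both cases, the length of $O_{b|D}$ is $w_{S\setminus a}\pi_{S\setminus a}/(w_D\pi_D)$, and similarly for $a$.

For each admissible $z$ on $S$, we prescribe

$$c_e=\lambda_e\rho_e(z)\quad\text{on}\quad O_{a|D}(z_{S\setminus b})\times O_{b|D}(z_{S\setminus a}).$$

These rectangles are disjoint, and the prescription gives (i). By (3), the prescribed values are at least $\delta^m$. Moreover,

$$\lambda_e\rho_e(z)\,\big|O_{b|D}(z_{S\setminus a})\big|=\frac{w_S\,\pi_S(z)}{w_{S\setminus b}\,\pi_{S\setminus b}(z_{S\setminus b})}.\tag{5}$$

Summing over $z_b$, the prescribed part of $c_e(u,\cdot)$ has integral at most $w_S/w_{S\setminus b}$. We call $c_e(u,\cdot)$ a row and $c_e(\cdot,v)$ a column. The corresponding bound for columns is $w_S/w_{S\setminus a}$. It remains to complete $c_e$ to a copula density satisfying (∗).

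**First tree.** Write $\sigma=\sigma_e$. Consider the squares $J_i\times J_j$ with $1<i,j<M$ and $j\ne\sigma(i)$, and set $c_e=\delta$ on those without a prescribed value. Let $r_i$ and $r_j'$ be the row and column integrals over all these squares. By (2) and (5), both are at most $2\delta\le\eta$. Also $\sum_ir_i=\sum_jr_j'$.

Put $\gamma=(M+1)\eta$. For $1<i,j<M$, define

$$c_e=\begin{cases}Mi\eta&\text{on }J_i\times J_1,\\ M(\gamma-i\eta-r_i)&\text{on }J_i\times J_M,\\ Mj\eta&\text{on }J_1\times J_j,\\ M(\gamma-j\eta-r'_j)&\text{on }J_M\times J_j,\\ M(1-\gamma)&\text{on }J_i\times J_{\sigma(i)}.\end{cases}$$

All these values are at least $M\eta$. The rows and columns with indices $2,\dots,M-1$ now integrate to one.

Set $c_e=M\eta$ on $J_1\times J_M$ and $J_M\times J_1$. The integrals assigned so far to row $1$ and column $1$ agree, and so do those for row $M$ and column $M$. Each is at most $M\gamma+\eta\le1/M$. Constant values on $J_1\times J_1$ and $J_M\times J_M$ therefore complete $c_e$ to a copula density, and (ii) holds.

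For $u\in J_i$ and $(u,v)$ in a prescribed square,

$$\int_0^vc_e(u,s)\,ds\in\big(i\eta,(i+1)\eta\big)\ \cup\ \big(1-\gamma+i\eta,\ 1-\gamma+(i+1)\eta\big).$$

These ranges lie in $(\eta,1-\eta)$ and are disjoint for different $i$. For fixed $i$, the integral does not depend on $u\in J_i$ and is strictly increasing in $v$. The images of the prescribed squares are thus disjoint open intervals, with lengths given by (5). This proves (∗) for $b$. The argument for $a$ is symmetric.

**Higher trees.** List the intervals $O_{a|D}$ from left to right as $A_1,A_2,\dots$, and the intervals $O_{b|D}$ as $B_1,B_2,\dots$. Each list has at most $M^m$ members. Let $A$ and $B$ be their unions. By (2),

$$|A|,\,|B|\le\delta M^{m-1}\le\eta/2.$$

Set $c_e=\delta$ on the parts of $A\times(\eta,1-\eta)$ and $(\eta,1-\eta)\times B$ without a prescribed value. For $u\in A_i$, let $r_i=\int_\eta^{1-\eta}c_e(u,v)\,dv$, and define $r'_j$ for columns in the same way. By (2) and (5), $r_i\le1-1/M+\delta$. Since $i\eta\le M^{-2}$, we have $1-i\eta-r_i\ge\eta$, and likewise for columns. Define

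$$c_e=\begin{cases}i&\text{on }A_i\times(0,\eta),\\ (1-i\eta-r_i)/\eta&\text{on }A_i\times(1-\eta,1),\\ j&\text{on }(0,\eta)\times B_j,\\ (1-j\eta-r_j')/\eta&\text{on }(1-\eta,1)\times B_j.\end{cases}$$

These values lie in $[1,1/\eta]$. All rows in $A$ and all columns in $B$ now integrate to one.

For $u\notin A$ and $v\notin B$, let

$$g(u)=1-\int_Bc_e(u,s)\,ds,\qquad g'(v)=1-\int_Ac_e(s,v)\,ds.$$

Both functions lie in $[1/2,1]$, because $|A|,|B|\le\eta/2$. They have the same integral,

$$G=1-|A|-|B|+\int_{A\times B}c_e\le1.$$

Setting $c_e(u,v)=g(u)g'(v)/G\ge1/4$ on $A^c\times B^c$ completes a step density.

If $S\setminus b\in\mathcal D$, then $r_i\le2\delta\le\eta$ by (2) and (5). For $u\in A_i$ and $v\in B$, the integral $\int_0^vc_e(u,s)\,ds$ then lies in $(i\eta,(i+1)\eta)$. Property (∗) follows as in the first tree, and the argument for $a$ is again symmetric.

The density $c_e$ depends only on $\pi_S$ and on the weights and permutations inside $S$. This gives the statement on invariance in time. ∎

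### B.2 Proof of Lemma A.2

An active edge has $|S|\le m+1$, and $S$ contains at most $m$ first-tree edges. The event $\mathcal E$ that $Z_S$ is not admissible therefore satisfies

$$P(\mathcal E)\le 2(m+1)/M+M^{m+1}\eta+m\chi=(2m+3)/M+m\chi.$$

Outside $\mathcal E$, we have $c_e=\lambda_e\rho_e$ almost surely. On $\mathcal E$, the bound $c_e\ge\delta^m$ and (3) give

$$\log(\lambda_e\rho_e/c_e)\le(2m-1)\log(1/\delta)+\log\{1/\pi_S(Z_S)\}.$$

Separating configurations with $\pi_S\ge\eta$ from the others,

$$\mathrm E\big[1_{\mathcal E}\log\{1/\pi_S(Z_S)\}\big]\le\{P(\mathcal E)+M^{m+1}\eta\}\log(1/\eta).$$

This proves (4).

For the Bernstein version, let $\theta_{ij}$ be the average of $c_e$ over the $(i,j)$th square of side $1/k$. The resulting density $c_e^{(k)}$ obeys the same upper and lower bounds as $c_e$, so it belongs to $\mathcal B_k$ for large $k$. By the law of large numbers for the binomial distribution, it converges to $c_e$ locally uniformly off the grid lines. By dominated convergence, its partial integrals converge along sequences whose limits lie off the grid lines.

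Induction over the trees and Theorem A.1(i) now show that, outside $\mathcal E$, the factor for edge $e$ converges almost surely to $\lambda_e\rho_e$. On $\mathcal E$ we used only the bound $\delta^m$, which still holds. Bounded convergence gives (4) for large $k$, with a larger $C_m$, and it also gives (ii) with $1-2/M$.

Finally, the $M-2$ cyclic shifts of $\{2,\dots,M-1\}$ have disjoint graphs. For each edge, one of these graphs has probability at most $1/(M-2)$. Under stationarity, the same shift can be used for all translates of an edge. ∎

### B.3 Proofs of Theorems 1 and 2

Let $R\subset R'$ be sets in $\mathcal S$ with $R\notin\mathcal D$, and suppose that all edges inside $R'$ are active. Sum (4) over the edges inside $R'$ but not inside $R$. Apply (1) with $x=w$ and with $x=\pi$. Since $\varphi(R)=\varphi(R')$, the powers of $\delta$ cancel, and

$$\mathrm E\log\frac{q_{R'}}{q_R}\ge|R'\setminus R|\log(1-1/M)+I^M-C(\chi+1/M)\log M,\tag{6}$$

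where $C$ does not depend on $M$ and

$$I^M=\mathrm E\log\{M^{|R'\setminus R|}\pi_{R'}(Z_{R'})/\pi_R(Z_R)\}.$$

The number $I^M$ is the divergence between the checkerboard approximations of $P_{R'}$ and $P_R\otimes\mathrm{Leb}$. These approximations converge weakly. Lower semicontinuity and the data processing inequality give

$$I^M\to\mathrm{KL}(P_{R'}\|P_R\otimes\mathrm{Leb}).$$

The left side of (6) never exceeds this limit. It therefore converges to it whenever $\chi\log M\to0$.

For Theorem 2, truncate after tree $n-1$ and take $R=V\setminus y$, $R'=V$. For Theorem 1(i), take the Markov truncation with $R=W^-$, $R'=W$.

It remains to choose permutations that also give Theorem 1(ii). We combine periodic approximation of stationary laws (Parthasarathy, 1961) with the observation of Mroz et al. (2021) that an empirical copula is determined by the first tree.

Let $N=M-2$ and $h=\lfloor\sqrt N\rfloor$. Concatenate independent copies of $(U_1,\dots,U_h)$ to obtain $x_1,\dots,x_N$, with indices read modulo $N$. For continuous $\psi$, the average $N^{-1}\sum_s\psi(x_s,\dots,x_{s+T-1})$ has bias $O(1/h)$ and variance $O(h/N)$. Hence we can fix realizations, one for each $M$, whose cyclic empirical laws converge weakly to $P$.

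In each coordinate, replace the values by their ranks, numbered $2,\dots,M-1$, with ties broken arbitrarily. Split these numbers into consecutive groups with sizes between $h$ and $2h$. Permute them uniformly within each group, independently across groups and coordinates, and call the result $y_1,\dots,y_N$. The empirical margins of the $x_s$ converge uniformly to the uniform distribution, so $\max_s|y_s/M-x_s|\to0$. The cyclic empirical laws of the $y_s/M$ thus converge weakly to $P$, whatever permutations were drawn.

For a first-tree edge from $(t,i)$ to $(t+\tau,j)$, where $\tau\in\{0,1\}$, define

$$\sigma_e(y_{s,i})=y_{s+\tau,j}.$$

Given the index $s$ with $y_{s,i}=z$, the value $\sigma_e(z)$ is uniform on at least $h-1$ numbers. So each pair of interior cells lies on the graph of $\sigma_e$ with probability at most $1/(h-1)$. Up to time shifts there are $d$ first-tree edges. Some realization therefore has $\chi\le d/(h-1)$, and then $\chi\log M\to0$.

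Take the Bernstein model of Lemma A.2 for these permutations, and fix $T$. Under this model, with probability at least $1-2Td/M$, the cell $Z_{1,1}$ is interior and $Z_b=\sigma_e(Z_a)$ on all $Td-1$ first-tree edges. The first tree is connected. On this event, we thus have

$$(Z_1,\dots,Z_T)=(y_s,\dots,y_{s+T-1}),$$

where $s$ is determined by $y_{s,1}=Z_{1,1}$. Since $Z_{1,1}$ is uniform, the law of the cells is within $O(1/M)$ of the cyclic empirical law. This proves (ii). ∎

### B.4 Proof of Theorem 3

Let $\Delta_R=\mathrm{KL}(P_R\|P_R^M)$. Apply (1) to the marginal densities $f_R$ of $P$. The inactive factors equal one almost surely. For an active edge,

$$\mathrm E\log\frac{f_Sf_D}{f_{S\setminus a}f_{S\setminus b}}-\mathrm E\log\rho_e=\Delta_S+\Delta_D-\Delta_{S\setminus a}-\Delta_{S\setminus b}\le2\Delta_S,$$

by the data processing inequality. Also by (1),

$$\prod_{e\text{ active}}\lambda_e=w_V\ge(1-1/M)^n\delta^{m-1}.$$

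Choose $\chi\le1/(M-2)$ and sum (4) over the at most $mn$ active edges. This gives

$$\mathrm{KL}(P\|Q)\le(m-1)(2m+4)\log M+2mnLM^{-s}+C'_m\,n\,\frac{\log M}{M}.$$

Taking $M=\max(4,\lceil n^{1/s}\rceil)$ proves the theorem. ∎

We now check the sufficient conditions for (A). Let $\bar f$ be the average of $f=f_S$ over a cube of the grid. Then

$$\int_{\text{cube}}f\log(f/\bar f)\le\int_{\text{cube}}f\,(f-\bar f)/\bar f\le|\text{cube}|\cdot\operatorname{osc}_{\text{cube}}f.$$

This settles the Hölder case.

Suppose instead that $f+|\nabla f|\le L\operatorname{dist}(\cdot,\partial)^{-L}$ with $L\ge1$, and put $x=M^{-1/(2L)}$. Cubes at distance at least $x$ from the boundary contribute $O(M^{-1/2})$. The other cubes lie within $2x$ of the boundary. Since the margins are uniform, the set within distance $y$ of the boundary has probability and volume at most $2|S|y$. On these cubes, $\int f\log f$ is therefore at most $O(x\log(1/x))$, and $-\int\bar f\log\bar f$ is at most $O(x)$. So (A) holds.

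### B.5 Proof of Theorem 4

The upper bound is Theorem 3. For the lower bound, let $K=\mathrm{KL}(P_{1:T}\|Q_{1:T})$. We may assume $K\le\log T$. Constants below depend only on $P$ and the vine.

**Step 1: a window where both conditional laws are accurate.** Write $K_R=\mathrm{KL}(P_R\|Q_R)$, which is increasing in $R$. Both laws are Markov of order $p$, forwards and backwards. Apply the chain rule in both directions. Among the $T-p$ windows there is one, say $W$, such that

$$(K_W-K_{W\setminus\text{last slice}})+(K_W-K_{W\setminus\text{first slice}})\le2K/(T-p).$$

Let $(a,b\mid D)$ be the edge with complete union $W$. Its conditioned variables lie in the first and last slices, so

$$(K_W-K_{W\setminus a})+(K_W-K_{W\setminus b})\le2K/(T-p).\tag{7}$$

Let $\nu$ be the model's pair-copula on this edge. Let $\mu_x$ be the law, under $P$ given $U_D=x$, of the model's two arguments $(U_{a|D},U_{b|D})$. Since $K<\infty$ and $P$ has a positive density, $q_W>0$ almost everywhere. For almost every $x$, the two arguments are thus increasing homeomorphic images of $U_a$ and $U_b$. Hence $\mu_x$ has the true conditional copula $C_x$, and divergences are unchanged by the transformation.

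It follows that $\mathrm E\,\mathrm{KL}(\mu_{U_D}\|\nu)\le K$. Let $\varepsilon_x$ be the sum of the two expected divergences between the conditional laws of $\mu_x$ and $\nu$, one for each coordinate given the other. By (7), $\mathrm E\,\varepsilon_{U_D}\le2K/(T-p)$.

**Step 2: different conditional copulas force almost disjoint laws.** Let $\Gamma$ be the Gibbs kernel that resamples first one coordinate and then the other from the conditional laws of $\nu$. Let $\Gamma_x$ be the same kernel for $\mu_x$.

The true density is bounded above and below. So there is $\kappa>0$ with $\Gamma_x(\cdot,\cdot)\ge\kappa\mu_x$ for almost every $x$. For a measure $\omega\le\mu_x$ with total mass $|\omega|$, it follows that

$$\|\omega\Gamma_x^N-|\omega|\mu_x\|\le2(1-\kappa)^N.$$

Each half-step of $\Gamma_x$ preserves the bound $\omega\le\mu_x$. By Pinsker's and Jensen's inequalities, replacing one such half-step by that of $\Gamma$ changes the measure by at most $\sqrt{2\varepsilon_x}$. Telescoping over $2N$ half-steps gives

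$$\|\omega\Gamma^N-|\omega|\mu_x\|\le3N\sqrt{\varepsilon_x}+2(1-\kappa)^N.$$

Apply this for both $x$ and $x'$ to $\omega=\mu_x\wedge\mu_{x'}$, whose mass we denote by $m(x,x')$. The measure $\omega\Gamma^N$ is the same in both cases, so

$$m(x,x')\,\|\mu_x-\mu_{x'}\|\le3N(\sqrt{\varepsilon_x}+\sqrt{\varepsilon_{x'}})+4(1-\kappa)^N.\tag{8}$$

By (B), there is $(u_0,v_0)$ such that $\vartheta(x)=C_x(u_0,v_0)$ is not constant. This function is continuously differentiable, by the implicit function theorem. Copulas are 1-Lipschitz in each argument, so comparing joint and marginal distribution functions gives

$$|\vartheta(x)-\vartheta(x')|\le3\|\mu_x-\mu_{x'}\|.\tag{9}$$

Choose a box $H$ on which some partial derivative of $\vartheta$ is bounded away from zero. Let $X,X'$ be independent with the law of $U_D$ given $U_D\in H$. Then $P\{|\vartheta(X)-\vartheta(X')|\le y\}\le Cy$.

Take $N=\lceil\kappa^{-1}\log T\rceil$. By Step 1, (8) and (9),

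$$\mathrm E\big[m(X,X')\,|\vartheta(X)-\vartheta(X')|\big]\le CT^{-1/2}(\log T)^{3/2}.$$

Splitting at $y=T^{-1/5}$ yields

$$\mathrm E\,m(X,X')\le CT^{-1/5}.\tag{10}$$

**Step 3: almost disjoint laws are far from $\nu$.** Put

$$\bar K=\mathrm E\,\mathrm{KL}(\mu_X\|\nu)\le K/P(U_D\in H),\qquad\Lambda=e^{2\bar K+2}.$$

Let $\phi_x=d\mu_x/d\nu$ and $g_x=\phi_x1\{\phi_x\le\Lambda\}$. Since $\int\phi_x\log^+\phi_x\,d\nu\le\mathrm{KL}(\mu_x\|\nu)+1$, we have $\mathrm E\int g_X\,d\nu\ge1/2$. Using $\min(\phi_x,\phi_{x'})\ge g_xg_{x'}/\Lambda$ and Jensen's inequality,

$$\mathrm E\,m(X,X')\ge\Lambda^{-1}\int(\mathrm E\,g_X)^2\,d\nu\ge\frac1{4\Lambda}.$$

Together with (10), this gives $2\bar K\ge\frac15\log T-C$. Hence $K\ge c\log T$ for large $T$. ∎

### B.6 Proof of Proposition 1

Under a simplified model, the conditional copula of the edge with complete union $W$ is a fixed copula $C_e$. The argument for (9) gives

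$$2\|P_W-Q_W\|\ge\mathrm E\|P_{a,b|U_D}-Q_{a,b|U_D}\|\ge\tfrac13\,\mathrm E|\vartheta(U_D)-C_e(u_0,v_0)|.$$

So (i) holds with $\Delta=\frac16\inf_y\mathrm E|\vartheta(U_D)-y|>0$.

If $\varepsilon=0$, the two transition densities agree almost everywhere. The absolutely continuous stationary law of $Q$ is then invariant for the true kernel. That kernel has a density bounded below, so its invariant law is unique. This forces $Q_W=P_W$, contradicting (i). The rest of (ii) is the chain rule.

For (iii), after $h$ steps the divergence between the two path laws is $h\varepsilon$. By Pinsker's inequality, the law of the latest window is within $\sqrt{2h\varepsilon}\le\Delta/2$ of $P_W$. Now apply (i). ∎

### B.7 Proof of Theorem 5

A density in $\mathcal B_k$ takes values in $[1/k,k]$. Its partial derivatives are bounded by $k^2$, and it is 1-Lipschitz in $\theta$ for the maximum norm. The log transition density involves a fixed number of compositions of such densities and their partial integrals. It is therefore bounded by $C\log k$ in absolute value. It is also $k^C$-Lipschitz, jointly in its arguments and in the $O(k^2)$ coefficients.

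We use a standard blocking argument (Yu, 1994). Choose $1/(1+\alpha)<\zeta<1$ and cut the sequence of windows into blocks of length $h=\lceil T^\zeta\rceil$. By Berbee's (1979) coupling lemma, the odd blocks can be replaced by independent copies, and so can the even blocks. The coupling fails with probability $O\{(T/h)\beta(h-p)\}=o(1)$.

Let $\mathcal G$ be a finite class of functions of a window, all bounded by $B$. Hoeffding's inequality and a union bound give

$$\max_{g\in\mathcal G}\Big|\frac1{T-p}\sum_{t=p+1}^Tg(U_{t-p},\dots,U_t)-\mathrm Eg\Big|=O_p\Big(B\sqrt{T^{\zeta-1}\log(2|\mathcal G|)}\Big).\tag{11}$$

First apply (11) to the indicators $1\{U_{t,j}\le i/T\}$. This shows that $\max_{t,j}|\widehat U_{t,j}-U_{t,j}|=O_p(T^{-c})$ for some $c>0$. Since $k=T^{o(1)}$, replacing $\widehat U$ by $U$ changes the average log-likelihood by $o_p(1)$, uniformly over the models.

Next apply (11) to a $k^{-C-1}$-net of the coefficients, for which $\log|\mathcal G|=O(k^2\log k)$. It follows that the average pseudo-log-likelihood differs from $\ell(Q)$ by $o_p(1)$, uniformly over the models. Thus

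$$I_p\ge\ell(\widehat Q)\ge\sup_Q\ell(Q)-o_p(1),$$

where the supremum is over models in $\mathcal M_p$ with pair-copulas in $\mathcal B_k$. For each fixed $M$, Lemma A.2 provides such a model satisfying (6) for all large $k$. The supremum therefore tends to $I_p$. ∎
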